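# The Rideau–Winskel theorem beyond copycat: splitting idempotent pre-strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rideau and Winskel proved that a pre-strategy is invariant under composition with copycat exactly when it is receptive and courteous. We replace copycat by an arbitrary image-finite idempotent pre-strategy $e$. We show that $e$ splits through the copycat of a game $B$, unique up to isomorphism. The $e$-invariant pre-strategies then correspond bijectively to the receptive and courteous pre-strategies on $B$. Without any finiteness assumption, $e$ splits if and only if some isomorphism $e\cong e\odot e$ is coassociative. This can fail only when $\mathrm{Aut}(e)$ contains Thompson's group $F$, and we give a countable example where it does fail. We also characterise invariance under non-idempotent pre-strategies that have an image-finite idempotent power.

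## 1. Introduction

We follow the terminology of [1]. A *game* is an event structure with polarities, and $\mathscr C(A)$ is its poset of finite configurations. A *pre-strategy* $\sigma:A\to B$ is a map of event structures $S\to A^\perp\parallel B$, with polarities on $S$ inherited from the target. It is *finite* if $S$ is finite. A pre-strategy *on* $B$ is one from the empty game to $B$. Composition is written $\odot$ and copycat $cc_B$.

We call $\sigma$ a *strategy* if it is

- *receptive*: every extension of $\sigma x$ by one negative event lifts uniquely to an extension of $x$; and
- *courteous*: it preserves every immediate causal link whose polarities are not $(-,+)$.

### Previous results

The following is the main theorem of Rideau and Winskel [2]. Castellan, Clairambault, Rideau and Winskel give a new proof and a detailed account in [1, Theorem 3.20 and §4].

**Theorem RW.** *A pre-strategy $\tau:B\to B'$ satisfies $cc_{B'}\odot\tau\odot cc_B\cong\tau$ if and only if it is a strategy. In particular, a pre-strategy $\tau$ on $B$ satisfies $cc_B\odot\tau\cong\tau$ if and only if it is a strategy. Copycat is a strategy, and $cc_B\odot cc_B\cong cc_B$.*

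Equivalently, strategies are discrete fibrations for the Scott order [3]. The theory has been extended to parallel causes [4] and to symmetry [5]. Most recently, Paquet and Winskel [6] completely characterised copycat-invariance with symmetry, up to both strong and weak equivalence.

In all these results the communication medium is copycat. For labelled transition systems, Selinger [7] axiomatised asynchrony for particular media, namely buffers and queues. Oliveira Vale, Shao and Chen [8] use the Karoubi envelope to treat invariance under an idempotent copycat in a trace model. I know of no earlier classification of idempotent pre-strategies, or of their invariants.

### New results

Let $e:A\to A$ be a pre-strategy.

- $e$ is *idempotent* if $e\odot e\cong e$.
- An idempotent is *coherent* if some isomorphism $\delta:e\cong e\odot e$ is coassociative, meaning that the two isomorphisms $e\cong e\odot e\odot e$ built from it agree.
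- $e$ is *image-finite* if only finitely many of its configurations lie over each configuration of $A^\perp\parallel A$. All finite pre-strategies and all copycats are image-finite.
- A *splitting* of an idempotent $e$ is a game $B$ with pre-strategies $r:A\to B$ and $s:B\to A$ such that $s\odot r\cong e$ and $r\odot s\cong cc_B$.

We do not assume that $e$ is receptive, courteous or deterministic, or that it forwards anything.

**Theorem 1 (splitting).** *Let $e$ be an idempotent pre-strategy.*

1. *$e$ has a splitting if and only if it is coherent.*
2. *$e$ is coherent whenever $\mathrm{Aut}(e)$ has no subgroup isomorphic to Thompson's group $F$. In particular, every image-finite idempotent is coherent.*
3. *The game $B$ in a splitting is unique up to isomorphism. If $e$ is finite, then $B,r,s$ can be taken finite.*

**Theorem 2 (invariance).** *Let $e:A\to A$ be a coherent idempotent, for instance any image-finite idempotent, and let $(B,r,s)$ be a splitting.*

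1. *A pre-strategy $\sigma$ on $A$ satisfies $e\odot\sigma\cong\sigma$ if and only if $\sigma\cong s\odot\tau$ for a receptive and courteous $\tau$ on $B$. This $\tau$ is unique up to isomorphism: $\tau\cong r\odot\sigma$.*
2. *Let $e':A'\to A'$ be another idempotent, with splitting $(B',r',s')$. Then $\sigma:A\to A'$ satisfies $e'\odot\sigma\odot e\cong\sigma$ if and only if $\sigma\cong s'\odot\tau\odot r$ for a strategy $\tau:B\to B'$, unique up to isomorphism.*
3. *Let $m:A\to A$ satisfy $m^{\odot N}\cong e$ for some $N\ge1$. There is an automorphism $\theta$ of $B$ with the following property: $m\odot\sigma\cong\sigma$ if and only if $\sigma\cong s\odot\tau$ for a strategy $\tau$ on $B$ with $\theta\circ\tau\cong\tau$.*

Theorem RW is the case where the idempotents are copycats, and we use that case in the proof. Part 3 applies to every finite $m$ whose powers have bounded size, since some power is then idempotent. We do not treat symmetry, so our extension is independent of [6].

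The *Karoubi envelope* of finite pre-strategies has as objects the pairs $(A,e)$ with $A$ finite and $e$ a finite idempotent. Its morphisms $(A,e)\to(A',e')$ are the isomorphism classes of finite $\sigma$ with $e'\odot\sigma\odot e\cong\sigma$.

**Corollary 3.** *The category of finite games and isomorphism classes of finite strategies is equivalent to this Karoubi envelope. In particular, all its idempotents split.*

Composition of pre-strategies never refers to polarity. So in the finite case, polarity, copycat, receptivity and courtesy can all be recovered from synchronisation and hiding. Any category of finite pre-strategies under $\odot$, whatever its identities, embeds faithfully in that of Rideau and Winskel.

The hypothesis on $e$ cannot be dropped.

**Proposition 4.** *There is a countable idempotent strategy $e$ on a one-event game for which no $B$ and $s$ satisfy the conclusion of Theorem 2(1). In particular, $e$ does not split.*

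The main work is to construct a splitting (§§3–4). We compose many copies of $e$ and examine the causal signals that persist through the middle. The irreducible signals are the events of $B$, and their direction of travel is their polarity.

## 2. Preliminaries

### Words

A configuration $z$ of a pre-strategy $A\to B$ has an image $\partial_0z\parallel\partial_1z$. By local injectivity we identify its events with $\partial_0z\sqcup\partial_1z$, its *left* and *right* events. Subconfigurations of $z$ are down-sets for its causal order, and they are determined by their images. We write $[t]$ for the down-closure of an event $t$.

An isomorphism of pre-strategies amounts to an order-isomorphism of configuration posets preserving $\partial_0$ and $\partial_1$ [1, Lemmas 2.15 and 2.17].

Given $\sigma_i:A_{i-1}\to A_i$, a *word* for $(\sigma_1,\dots,\sigma_n)$ is a tuple $(z_1,\dots,z_n)$ of configurations, its *letters*, with $\partial_1z_i=\partial_0z_{i+1}$. Its *interfaces* are $x_0=\partial_0z_1$ and $x_i=\partial_1z_i$. Its *vertices in layer $i$* are the pairs $(a,i)$ with $a\in x_i$. Layers $0$ and $n$ are *outer*, and the others are *inner*.

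The letter $z_i$ orders the vertices in layers $i-1$ and $i$. A *step* is a strict inequality within one letter, so it changes the layer by at most one. We write $\xi\le\eta$ if a possibly empty path of steps leads from $\xi$ to $\eta$. The down-sets for $\le$ are exactly the *subwords*, that is, the words $(z'_i)$ with $z'_i\subseteq z_i$.

A word is *secured* if it has no cycle of steps. It is *tight* if it is secured and no inner vertex is maximal. In a tight word, every vertex is below an outer one.

**(W1)** The configurations of $\sigma_n\odot\dots\odot\sigma_1$ are order-isomorphic to the tight words, ordered componentwise. The configuration corresponding to a tight word, its *composite*, consists of the outer vertices ordered by $\le$.

**(W2)** Every block of consecutive letters in a tight word is tight. In any word, replacing a tight block by its composite preserves $\le$ on the remaining vertices. This replacement preserves and reflects both securedness and tightness.

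For $n=2$, (W1) is the description of interaction and hiding in [1, §2, especially Lemma 2.12].

For (W2), note that the inner vertices of a block belong only to letters of that block. This gives the first claim. A path enters and leaves those vertices through the block's outer layers, so each such excursion can be replaced by an inequality in the composite, and conversely. A tight block contains no cycle, and each of its inner vertices is below one of its outer vertices. The other claims follow.

Induction now gives (W1) and (W2) for all lengths and bracketings. In this description, the associators of [1] are the identity on words, and isomorphisms of factors act letter by letter.

Write $c\subseteq^+x$ if $c\subseteq x$ and all events of $x\setminus c$ are positive, and similarly for $\subseteq^-$. By [1, Lemma 3.11], the configurations of $cc_B$ are the pairs $(x,y)$ such that
$$x\supseteq^+c\subseteq^-y\quad\text{for some }c\in\mathscr C(B).\tag{1}$$
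Necessarily $c=x\cap y$.

### Event structures from posets

We use the following standard form of Birkhoff duality (compare [9]).

**Lemma 5.** *Let $P$ be a poset with a least element and joins of bounded pairs, in which each principal ideal ${\downarrow}p$ is a finite distributive lattice.*

1. *The set $J$ of join-irreducibles is an event structure, with the order of $P$ and with the bounded finite sets as its consistent sets. The map $p\mapsto J\cap{\downarrow}p$ is an isomorphism $P\cong\mathscr C(J)$.*
2. *Suppose $h:P\to\mathscr C(X)$ maps each ${\downarrow}p$ isomorphically onto the down-sets of a partial order on the set $h(p)$. Then $h$ is induced by a map of event structures $J\to X$, and that partial order is the causal order of $p$.*

*Proof.* For 1, apply Birkhoff's theorem in each ${\downarrow}p$. For 2, send $j\in J$ to the unique element of $h(j)\setminus h(j_*)$, where $j_*$ is the unique lower cover of $j$. The join-irreducibles below $p$ correspond to the principal down-sets of $h(p)$, and each is sent to its generator. So $J\cap{\downarrow}p$ is mapped order-isomorphically onto $h(p)$. ∎

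## 3. The game of a coherent idempotent

In §§3–4, fix $e:A\to A$, with event structure $E$, and a coassociative isomorphism $\delta:e\cong e\odot e$.

Write $\delta z=(\lambda z,\rho z)$. The maps $\lambda,\rho:\mathscr C(E)\to\mathscr C(E)$ are monotone. They preserve $\emptyset$ and bounded unions, because a union of tight subwords of a tight word is tight. Coassociativity says
$$(\lambda\lambda z,\rho\lambda z,\rho z)=(\lambda z,\lambda\rho z,\rho\rho z).$$
Thus $\lambda$ and $\rho$ are commuting idempotent maps. Put
$$\pi=\lambda\rho,\qquad U=\operatorname{im}\lambda,\qquad V=\operatorname{im}\rho,\qquad D=\operatorname{im}\pi=U\cap V.$$
We have $\partial_0\lambda=\partial_0$, $\partial_1\rho=\partial_1$ and $\partial_1\lambda=\partial_0\rho$. For $d\in D$ this gives $\partial_0d=\partial_1d$, and we write $|d|$ for this configuration of $A$.

Iterating $\delta$ gives isomorphisms $\delta_n:e\cong e^{\odot n}$ for $n\ge2$, with
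$$\delta_nz=(\lambda z,\pi z,\dots,\pi z,\rho z).$$
The word $\delta_nz$ is tight, and its outer vertices are the events of $z$ with their causal order. A tight subword is the down-closure of its outer vertices. Hence:
$$\text{the down-closure in }\delta_nz\text{ of the outer vertex }t\in z\text{ is }\delta_n[t].\tag{2}$$

The set $D$ contains $\emptyset$ and is closed under bounded unions. Its principal ideals are finite lattices with meet $\pi(d\cap d')$. They are distributive, since
$$\pi\bigl(d\cap(d'\cup d'')\bigr)=\pi(d\cap d')\cup\pi(d\cap d'').$$
Let $B$ be the event structure of join-irreducibles of $D$, given by Lemma 5. Its order $\le_B$ is inclusion. The isomorphism $D\cong\mathscr C(B)$ sends $d$ to $B(d)=\{j\in B:j\subseteq d\}$, and $d=\bigcup B(d)$.

For $j\in B$ we have $j=\pi j=\bigcup_{t\in j}\pi[t]$. By irreducibility we can choose $t_j\in j$ with
$$\pi[t_j]=j.$$
Let $a_j\in A$ be the label of $t_j$. **Declare $j$ positive if $t_j$ is a right event, and negative if it is a left event.** This makes $B$ a game.

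If $d'\subseteq d$ in $D$ and $j\in B(d)$, then
$$a_j\in|d'|\iff j\in B(d').\tag{3}$$
Indeed, $a_j\in|d'|$ implies $t_j\in d'$ by local injectivity in $d$, so $j=\pi[t_j]\subseteq d'$. The converse is clear.

The setting has a *mirror symmetry*. It reverses words and exchanges left with right, $\lambda$ with $\rho$, $U$ with $V$, and positive with negative.

### Paths through six copies

Fix $d\in D$ and consider the tight word $d^6=\delta_6d$, with layers $0,\dots,6$. For $j\in B(d)$ put
$$j_i=(a_j,i),\qquad \mathrm{in}(j)=j_3,\qquad \mathrm{out}(j)=\begin{cases}j_5&\text{if }j\text{ is positive,}\\ j_1&\text{if }j\text{ is negative.}\end{cases}$$
The next lemma says that every path across $d^6$ can be rerouted through an event of $B$.

**Lemma 6.** *The following hold in $d^6$, where $j,k$ range over $B(d)$.*

- **(T0)** *If $j_i\le k_{i'}$, then $j\le_Bk$.*
- **(T1)** *If $j\le_Bk$, then $\mathrm{in}(j)<\mathrm{out}(k)$. If $j$ is negative, then also $\mathrm{in}(j)<j_0$.*
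- **(T2)** *If $\xi\le\eta$, with $\xi$ in a layer $\le2$ and $\eta$ in layer $6$, then $\xi\le\mathrm{in}(j)$ and $\mathrm{out}(j)\le\eta$ for some positive $j$. The same holds with a negative $j$ if $\xi$ is in a layer $\ge4$ and $\eta$ is in layer $0$.*
- **(T3)** *If $\mathrm{in}(k)\le\eta$ with $\eta$ in layer $6$, then $k\le_Bj$ and $\mathrm{out}(j)\le\eta$ for some positive $j$.*

*Proof.* The subword $k^6$ is a down-set containing $k_{i'}$. Together with (3), this gives (T0).

Let $j$ be positive. By (2), the down-closure of the outer vertex $t_j=(a_j,3)$ in the word $j^3$ has middle letter $\pi[t_j]=j$. So $(a,2)<(a_j,3)$ for every $a\in|j|$. Translate $j^3$ along $d^6$, use transitivity, and take the mirror image. For all $a\in|j|$ we obtain
$$(a,i)<j_{i'}\quad\text{if}\quad\begin{cases}j\text{ is positive and }2\le i<i'\le6,\ \text{or}\\ j\text{ is negative and }0\le i'<i\le4.\end{cases}\tag{4}$$
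This gives (T1).

*Claim. If $(a,i)\le\eta$, with $1\le i\le5$ and $\eta$ in layer $6$, then $a\in|j|$ and $j_5\le\eta$ for some positive $j$.*

By (2), there is $d'\subseteq d$ in $D$ such that the down-closure of $\eta$ has interface $|d'|$ in each of the layers $1,\dots,5$. Thus $a\in|d'|$. Choose a maximal element $j$ of $B(d')$ with $a\in|j|$. Then $j_1\le\eta$ and $j_5\le\eta$.

A path from $j_1$ to $\eta$ passes through some vertex $(a',2)$. We have $a'\in|d'|$, so $a'\in|k|$ for some $k\in B(d')$. The down-set $k^6$ contains $(a',2)$, hence also $j_1$. By (3), $j\le_Bk$, so $j=k$ by maximality. If $j$ were negative, (4) would give $(a',2)<j_1$, a cycle. So $j$ is positive, which proves the Claim.

For (T2), a path from $\xi$ to $\eta$ passes through some $(a,2)$. Apply the Claim to this vertex, and note that $(a,2)<j_3$ by (4). The second assertion is the mirror image. For (T3), apply the Claim to $(a_k,3)$ and use (3). ∎

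## 4. Construction of the splitting

### The pre-strategy $s$

Fix $v\in V$ and put $d=\lambda v=\pi v$. Consider the tight word
$$W_v=\delta_7v=(d^6,v),$$
with layers $0,\dots,7$. Inequalities between vertices now refer to $W_v$ unless stated otherwise.

The *ports* of $v$ form the set $P(v)=B(\lambda v)\sqcup\partial_1v$. A *source* is a positive event of $B(d)$ or an element of $\partial_1v$. A *target* is a negative event of $B(d)$ or an element of $\partial_1v$. For $c\in\partial_1v$, put $\mathrm{in}(c)=\mathrm{out}(c)=(c,7)$.

A *link* $p\rightsquigarrow q$ consists of a source $p$ and a target $q$ with $\mathrm{out}(p)<\mathrm{in}(q)$. By (T1), chains of links give paths:

**(L)** Suppose $p_1\rightsquigarrow q_1,\dots,p_n\rightsquigarrow q_n$, and for each $i<n$ either $q_i=p_{i+1}$ or $q_i\le_Bp_{i+1}$. Then $\mathrm{out}(p_1)<\mathrm{in}(q_n)$. If the chain closes up in the same way, it gives a cycle of steps.

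Each target $q$ has an *anchor* $\hat q$. This is the outer vertex $(q,7)$ if $q\in\partial_1v$, and $(a_q,0)$ if $q\in B(d)$. In both cases $\mathrm{in}(q)\le\hat q$. Regard $\hat q$ as an event of $v$, and put
$$v_q=\rho[\hat q]\subseteq v.$$
By (2), the down-closure of $\hat q$ has interface $|\lambda v_q|$ in layer $3$ and $\partial_1v_q$ in layer $7$. So (3) gives
$$P(v_q)=\{p\in P(v):\mathrm{in}(p)\le\hat q\}.\tag{5}$$
In particular $q\in P(v_q)$.

We need one more observation.

**(N)** If a vertex $\xi$ in a layer $\ge4$ is below a vertex in layer $0$, then $\xi<\mathrm{in}(q)$ for some negative $q\in B(d)$.

Indeed, after its last visit to layer $4$, the path lies in $d^6$, where (T2) applies.

**Lemma 7.** *Let $b\in\mathscr C(B)$ satisfy $B(d)\subseteq^+b$. Let $\preceq$ be the preorder on $b\sqcup\partial_1v$ generated by $\le_B$ and the links.*

1. *$\preceq$ is a partial order.*
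2. *If $q$ is a target and $p\in P(v_q)$, then $p\preceq q$.*
3. *Every port lies in $P(v_q)$ for some target $q$, and $v=\bigcup_qv_q$.*
4. *On $\partial_1v$, the order $\preceq$ is the causal order of $v$. An element of $\partial_1v$ is $\preceq$-maximal if and only if it is maximal in $v$.*

*Proof.* (1) A nontrivial cycle would contain a link. By (L), this contradicts securedness of $W_v$.

(2) By (5) there is a path from $\mathrm{in}(p)$ to $\hat q$. If it avoids layers $6$ and $7$, then it lies in $d^6$, both $p$ and $q$ are in $B$, and $p\le_Bq$ by (T0). Otherwise, define a source $p'\succeq p$ and a target $q'\preceq q$ as follows.

- If $p\in\partial_1v$, take $p'=p$. If $p\in B$, let $\eta$ be the first vertex of the path in layer $6$. The segment up to $\eta$ lies in $d^6$. By (T3) there is a positive $p'\ge_Bp$ with $\mathrm{out}(p')\le\eta$.
- If $q\in\partial_1v$, take $q'=q$. If $q\in B$, let $\eta'$ be the last vertex of the path in layer $6$. The segment after $\eta'$ lies in $d^6$. By (T2) there is a negative $q'$ with $\eta'\le\mathrm{in}(q')$ and $\mathrm{out}(q')\le\hat q$ in $d^6$. By (T0), $q'\le_Bq$.

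In all cases $\mathrm{out}(p')\le\mathrm{in}(q')$. So $p'=q'$ or $p'\rightsquigarrow q'$, and therefore $p\preceq q$.

(3) A target $p$ lies in $P(v_p)$. Let $p\in B(d)$ be positive. Then $\mathrm{in}(p)<\mathrm{out}(p)$, and by tightness $\mathrm{out}(p)$ is below an outer vertex. If that vertex is in layer $7$, it is an anchor. If it is in layer $0$, apply (N). Either way $\mathrm{in}(p)$ is below an anchor, and (5) applies.

It follows that $v'=\bigcup_qv_q$ is a subconfiguration of $v$ in $V$ with $P(v')=P(v)$. Thus $\partial_1v'=\partial_1v$ and $\lambda v'=\lambda v$. The latter gives $\partial_0v'=\partial_0v$, so $v'=v$.

(4) Let $c,c'\in\partial_1v$. If $c<c'$ in $v$, then $c\rightsquigarrow c'$. Conversely, if $c\prec c'$, then (L) gives $(c,7)<(c',7)$, so $c<c'$ in $v$.

If $c$ is not $\preceq$-maximal, there is a link $c\rightsquigarrow q$. Then $(c,7)<\hat q$, so $c$ is not maximal in $v$. Conversely, suppose $c<t$ in $v$. If $t$ is a right event, then $c\rightsquigarrow t$. If $t$ is a left event, then $(c,7)$ is below a vertex in layer $0$, and (N) gives a link from $c$. ∎

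**Lemma 8.** *The componentwise ordered set*
$$\mathcal S=\{(b,v)\in\mathscr C(B)\times V: B(\lambda v)\subseteq^+b\}$$
*is the configuration poset of a pre-strategy $s:B\to A$. The configuration $(b,v)$ has image $b\parallel\partial_1v$ and causal order $\preceq$.*

*Proof.* The poset $\mathcal S$ has least element $(\emptyset,\emptyset)$, and bounded pairs have componentwise unions. Fix $(b,v)\in\mathcal S$. By Lemma 5, it suffices to show that
$$h(b',v')=b'\sqcup\partial_1v'$$
is an order-isomorphism from ${\downarrow}(b,v)$ onto the down-sets of $\preceq$.

Let $(b',v')\le(b,v)$. The targets of $v$ lying in $h(b',v')$ are exactly the targets of $v'$, because $B(\lambda v')\subseteq^+b'$. Such a target has the same event of $E$ as its anchor in $v'$ and in $v$. Lemma 7(3), applied to $v'$, therefore gives
$$v'=\bigcup\{v_q: q\in h(b',v')\text{ is a target}\}.$$
Hence the monotone map $h$ also reflects the order.

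The set $h(b',v')$ is down-closed for $\le_B$. Suppose it contains $q$, and $p\rightsquigarrow q$. Then $\mathrm{in}(p)\le\mathrm{out}(p)<\mathrm{in}(q)\le\hat q$. By (5),
$$p\in P(v_q)\subseteq P(v')\subseteq h(b',v').$$
So $h(b',v')$ is a down-set of $\preceq$.

Finally, let $Y$ be a down-set of $\preceq$. Put $b'=Y\cap b$ and $v'=\bigcup\{v_q:q\in Y\text{ is a target}\}$. The set $P(v')$ is the union of the corresponding sets $P(v_q)$. It contains every target in $Y$, and it is contained in $Y$ by Lemma 7(2). Every negative event of $b$ is a target. Hence $B(\lambda v')\subseteq^+b'$ and $h(b',v')=Y$. ∎

### The pre-strategy $r$

The mirror construction gives $r:A\to B$, with configuration poset
$$\mathcal R=\{(u,b)\in U\times\mathscr C(B):B(\rho u)\subseteq^-b\}.$$
Its links are defined in $W_u=(u,d^6)$, where $d=\rho u$. We number the layers of $W_u$ as $-1,0,\dots,6$, so that $\mathrm{in}$ and $\mathrm{out}$ keep their meaning on $B(d)$. The sources of $u$ are its left events and the negative events of $B(d)$. Its targets are its left events and the positive events of $B(d)$.

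### The two composites

We first check that passing through $B$ neither creates nor removes deadlocks.

**Lemma 9.** *Let $u\in U$ and $v\in V$ satisfy $\rho u=\lambda v=d$, and put $b=B(d)$. The following are equivalent:*

- (i) *the word $(u,v)$ for $(e,e)$ is tight;*
- (ii) *the word $W=(u,d^6,v)$ is secured;*
- (iii) *the word $((u,b),(b,v))$ for $(r,s)$ is secured.*

*Proof.* (i)⇔(ii). The block $W_v$ is tight, and its composite is identified with $v$ by $\delta_7$. By (W2), $(u,v)$ is tight if and only if $W$ is tight. Every inner vertex of $W$ is inner in $W_u$ or in $W_v$, so a step starts from it. Hence $W$ is tight if and only if it is secured.

(ii)⇒(iii). The preorder of the word in (iii) is generated by $\le_B$ and the links of $u$ and of $v$. A nontrivial cycle contains a link. As in (L), property (T1) turns it into a cycle in $W$.

(iii)⇒(ii). Suppose $W$ has a cycle, and assign each step to a letter containing it. Since $W_u$ and $W_v$ are secured, the cycle has both $u$-steps and $v$-steps.

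Consider the successive steps of these two kinds around the cycle. Each change from a $u$-step to a $v$-step encloses a path in $d^6$ from layer $0$ to layer $6$. Each change in the other direction encloses a path in $d^6$ from layer $6$ to layer $0$. These crossings alternate.

Apply (T2) to each crossing. We obtain positive events $j^1,\dots,j^n$ and negative events $k^1,\dots,k^n$, with $n\ge1$ and indices modulo $n$, such that
$$\mathrm{out}(j^i)\le\mathrm{in}(k^i)\ \text{ in }W_v,\qquad \mathrm{out}(k^i)\le\mathrm{in}(j^{i+1})\ \text{ in }W_u.$$
These inequalities are strict, because their endpoints are in different layers. So $j^1\rightsquigarrow k^1\rightsquigarrow j^2\rightsquigarrow\cdots\rightsquigarrow j^1$ is a cycle in the word in (iii). ∎

**Proposition 10.** *$s\odot r\cong e$ and $r\odot s\cong cc_B$.*

*Proof.* Let $((u,b),(b,v))$ be a tight word for $(r,s)$. Suppose $b\ne B(\lambda v)$. The difference $b\setminus B(\lambda v)$ is up-closed in $b$, so it contains a $\le_B$-maximal event $j$ of $b$, and $j$ is positive. No link of $v$ starts at $j$, since $j\notin P(v)$. No link of $u$ starts at $j$, since $j$ is positive. So $j$ is a maximal inner vertex, a contradiction. Hence $b=B(\lambda v)$, and by symmetry $b=B(\rho u)$.

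Conversely, a secured word with $B(\rho u)=b=B(\lambda v)$ is tight. By Lemma 7(2,3), each positive event of $b$ is strictly below a target of $v$. By symmetry, each negative event is strictly below a target of $u$.

By Lemma 9, the tight words for $(r,s)$ therefore correspond to the tight words $(u,v)$ for $(e,e)$ with $u\in U$, $v\in V$ and $\rho u=\lambda v$. Every tight word for $(e,e)$ meets these conditions, since it has the form $(\lambda z,\rho z)$. Thus
$$z\longmapsto\bigl((\lambda z,B(\pi z)),\,(B(\pi z),\rho z)\bigr)$$
is an order-isomorphism from $\mathscr C(E)$ onto the tight words for $(r,s)$. It preserves $\partial_0$ and $\partial_1$, so $e\cong s\odot r$.

Now consider a word $((b,v),(u,b'))$ for $(s,r)$, so that $\partial_1v=\partial_0u$. A two-letter word is secured exactly when the two strict orders on its middle layer have acyclic union. A middle vertex is maximal exactly when it is maximal in both letters. By Lemma 7(4) and its mirror image, our word is therefore tight if and only if $(v,u)$ is a tight word for $(e,e)$.

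If $(v,u)$ is tight, then $(v,u)=(\lambda z,\rho z)$ for some $z$. Hence $v=\rho v=\pi z=\lambda u=u$, an element of $D$. Conversely, $(d,d)=\delta d$ is tight for every $d\in D$.

So the tight words for $(s,r)$ correspond, as a poset, to the triples $(b,d,b')$ with $b\supseteq^+B(d)\subseteq^-b'$. By (1), these are the configurations of $cc_B$, with $B(d)=b\cap b'$. ∎

Thus every coherent idempotent splits. If $E$ is finite, then so are $D$, $\mathcal R$ and $\mathcal S$, and hence $B$, $r$ and $s$.

## 5. Coherence

**Lemma 11.** *An idempotent with a splitting is coherent.*

*Proof.* We have $e\cong e\odot e\cong s\odot cc_B\odot r$, so we may take $e$ to be the last of these. Choose an isomorphism
$$\nu:cc_B\cong cc_B\odot r\odot s\odot cc_B,$$
and put $\delta=s\odot\nu\odot r$. The two resulting isomorphisms $e\cong e^{\odot3}$ have the form $s\odot\nu_i\odot r$, where $\nu_1,\nu_2$ are isomorphisms from $cc_B$ to the same pre-strategy. Copycat is injective on events, so it has no nontrivial automorphism. Hence $\nu_1=\nu_2$. ∎

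Together with Proposition 10, this proves Theorem 1(1).

The idea that $F$ obstructs the splitting of idempotents comes from homotopy theory; see Freyd and Heller [10]. Fiore and Leinster [11] identify $F$ as the automorphism group of the generic object $X\cong X\otimes X$. We give the calculation we need directly. It uses two facts from [12, §§3–4]: the group
$$F=\langle X_0,X_1,\dots\mid X_k^{-1}X_nX_k=X_{n+1}\ (k<n)\rangle$$
is infinite and nonabelian, and every proper quotient of $F$ is abelian.

**Proof of Theorem 1(2).** Let $G=\mathrm{Aut}(e)$, and choose any isomorphism $\delta:e\cong e\odot e$. Write $\times$ for the letterwise action of isomorphisms on words. Define endomorphisms $L,R$ of $G$ by
$$Lg=\delta^{-1}(g\times1)\delta,\qquad Rg=\delta^{-1}(1\times g)\delta.$$
Their images commute with each other. Put
$$\delta_L=(\delta\times1)\delta,\qquad\delta_R=(1\times\delta)\delta,\qquad\alpha=\delta_R^{-1}\delta_L\in G.$$
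Conjugating $1\times1\times g$ and $g\times1\times1$ by $\delta_L$ and by $\delta_R$ gives
$$\alpha(Rg)\alpha^{-1}=R^2g,\qquad\alpha(L^2g)\alpha^{-1}=Lg.\tag{6}$$

Let $T=(1\times\delta_R)\delta$. The two sides of the associativity pentagon give
$$(\delta_L\times1)\delta=(\delta\times\delta)\delta\,\alpha=T\alpha^2,$$
$$(\delta_L\times1)\delta=(\delta_R\times1)\delta\,L\alpha=(1\times\delta_L)\delta\,\alpha\,L\alpha=T\,(R\alpha)\,\alpha\,(L\alpha).$$
With $x=R\alpha$ and $y=L\alpha$, we obtain $\alpha^2=x\alpha y$.

By (6), the assignment $X_n\mapsto(R^n\alpha)^{-1}$ defines a homomorphism $F\to G$. If $G$ contains no copy of $F$, the image is abelian, so $\alpha$ commutes with $x$. Then $\alpha=xy$, and $\alpha$ also commutes with $y$.

Now (6) gives $Rx=x$ and $Ly=y$. Applying $R$ and $L$ to $\alpha=xy$ gives $Ry=1$ and $Lx=1$. Put $c=xy^{-1}$ and $\delta'=\delta c$. Then $Lc=y^{-1}$ and $Rc=x$, so
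$$\delta'_L=\delta_L(Lc)c=\delta_R\,\alpha y^{-1}c=\delta_R\,xc=\delta_R(Rc)c=\delta'_R.$$
Thus $\delta'$ is coassociative.

If $e$ is image-finite, then $G$ acts faithfully on configurations and preserves their finite fibres. So $G$ embeds in a product of finite groups. Every finite quotient of $F$ is abelian, so every homomorphism $F\to G$ has abelian image. Hence $G$ contains no copy of $F$. ∎

## 6. Invertible strategies

**Lemma 12.** *Let $p:B\to B'$ and $q:B'\to B$ be strategies with $q\odot p\cong cc_B$ and $p\odot q\cong cc_{B'}$. Then there is an isomorphism of games $f:B\cong B'$ with $p\cong(\mathrm{id}\parallel f)\circ cc_B$.*

*Proof.* For $b\in\mathscr C(B)$, let $(P_b,Q_b)$ be the unique tight word for $(p,q)$ with outer interfaces $(b,b)$. Let $f(b)$ be its middle interface. The word, and hence $f(b)$, is monotone in $b$. Define $g:\mathscr C(B')\to\mathscr C(B)$ in the same way.

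The word $((b,b),(b,b))$ for $(cc_B,cc_B)$ is tight. To see that it is secured, order the vertices first by a linear extension of $b$, and then by layer, increasingly for positive events and decreasingly for negative ones. Each middle vertex is below one of its two copies.

By (W2), the word $w=(P_b,Q_b,P_b,Q_b)$ is tight, and so is its block $(Q_b,P_b)$. This block has interfaces $f(b),b,f(b)$, so $gf(b)=b$. Similarly $fg=\mathrm{id}$. Thus $f$ is an order-isomorphism, and it is induced by an isomorphism of event structures.

Let $j$ be positive and take $b=[j]$. The subword of $w$ belonging to $[j]\setminus\{j\}$ has as its complement the up-set
$$\{(j,0),(fj,1),(j,2),(fj,3),(j,4)\}.$$
Since $q\odot p\cong cc_B$, we have $(j,0)<(j,2)<(j,4)$. The paths stay in this up-set and cross layers $1$ and $3$, so $(fj,1)<(fj,3)$. If $fj$ were negative, the middle block would give the opposite inequality. Hence $fj$ is positive. The negative case is the mirror image. So $f$ is an isomorphism of games, and we use it to identify $B'$ with $B$.

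Suppose $x\supseteq^+c\subseteq^-y$. By receptivity, we can extend the outer interfaces of $(P_c,Q_c)$ to $x$ and $y$ without changing the middle one. The result is tight: the old word is a down-set, the new vertices are outer, and they form no cycle. So the unique tight word for $(p,q)$ over $(x,y)$ has middle interface $c$. The same holds for $(q,p)$.

A tight word for $(p,q,p)$ with interfaces $x_0,\dots,x_3$ therefore satisfies
$$x_0\supseteq^+x_1\subseteq^-x_2,\qquad x_1\supseteq^+x_2\subseteq^-x_3.$$
Hence $x_1=x_2=x_0\cap x_3$, and $(x_0,x_3)$ is a configuration of copycat. This configuration determines both two-letter blocks, and so the whole word, monotonically. Every configuration of copycat arises, by extending $(P_c,Q_c,P_c)$ at both ends as above. Thus $p\cong p\odot q\odot p\cong cc_B$. ∎

## 7. Remaining proofs

In this section we write $\odot$ as juxtaposition and $\cong$ as equality. For a splitting of $e$ we have
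$$sr=e,\qquad rs=cc_B,\qquad cc_B\,r=re,\qquad s\,cc_B=es,\qquad res=cc_B.$$

**Proof of Theorem 1(3).** Finiteness was noted after Proposition 10. Given two splittings $(B,r,s)$ and $(B',r',s')$ of $e$, put $p=r'es$ and $q=res'$. Then $cc_{B'}\,p\,cc_B=r'e^3s=p$, so $p$ is a strategy by Theorem RW. Likewise $q$ is a strategy. Also $qp=re^3s=cc_B$ and $pq=cc_{B'}$. Lemma 12 gives $B\cong B'$. ∎

**Proof of Theorem 2.** We prove part 2 first. Suppose $e'\sigma e=\sigma$, and put $\tau=r'\sigma s$. Then
$$cc_{B'}\,\tau\,cc_B=r'e'\sigma es=\tau,$$
so $\tau$ is a strategy. Moreover $s'\tau r=e'\sigma e=\sigma$.

Conversely, let $\tau$ be a strategy and $\sigma=s'\tau r$. Then $r'\sigma s=cc_{B'}\,\tau\,cc_B=\tau$, which proves uniqueness. It also gives $e'\sigma e=s'\tau r=\sigma$.

Part 1 is the case of an empty source game.

For part 3, put $t_k=rm^ks$ for $k\ge N$. Since $m^{k+N}=m^k$ for these $k$, we have
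$$t_kt_l=t_{k+l},\qquad t_{k+N}=t_k,\qquad t_N=cc_B.$$
So each $t_k$ is a strategy, and $t=t_{N+1}$ has inverse $t_{2N-1}$. By Lemma 12 there is an automorphism $\theta$ of $B$ with $t\tau=\theta\circ\tau$ for every strategy $\tau$ on $B$.

If $m\sigma=\sigma$, then $e\sigma=\sigma$, so $\sigma=s\tau$ for a strategy $\tau$. For any strategy $\tau$ we have $s\tau=es\tau$, and hence
$$ms\tau=m^{N+1}s\tau=em^{N+1}s\tau=st\tau=s(\theta\circ\tau).$$
By the uniqueness in part 1, $ms\tau=s\tau$ if and only if $\theta\circ\tau=\tau$. ∎

**Proof of Corollary 3.** The functor $B\mapsto(B,cc_B)$ is full and faithful by Theorem RW. By Theorem 1, every object $(A,e)$ has a finite splitting. Then $re$ and $es$ are mutually inverse morphisms between $(A,e)$ and $(B,cc_B)$. So the functor is an equivalence. Idempotents split in any Karoubi envelope. ∎

**Proof of Proposition 4.** Let $A=\{a\}$ with $a$ positive. Let $e$ have one left event, lying below $\aleph_0$ pairwise conflicting right events. This is a strategy. It is idempotent because $\aleph_0^2=\aleph_0$.

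A pre-strategy on $A$ consists of some number $\kappa$ of pairwise conflicting events. Composition with $e$ replaces $\kappa$ by $\aleph_0\kappa$. So the invariant pre-strategies are those with $\kappa$ zero or infinite.

Suppose that $\tau\mapsto s\tau$ were a bijection from strategies on a game $B$ to these invariants, up to isomorphism. A game without positive events has only one strategy, by the discrete fibration property [1, Theorem 3.20]. So $B$ has an event $j$ that is minimal among its positive events.

Let $B_0$ consist of the events $k$ such that $[k]$ contains no positive event other than $j$. Form $\tau_n$ from $B_0$ by replacing the part $\{k\in B_0:k\ge j\}$ with $n$ mutually conflicting copies. Each $\tau_n$ is receptive and courteous, and $\tau_1\not\cong\tau_2$.

Count the tight words for $(\tau_n,s)$ with right interface $\{a\}$, according to whether the middle interface omits or contains $j$. This shows that $s\tau_n$ has $\kappa_0+n\kappa_1$ events, for cardinals $\kappa_0,\kappa_1$ independent of $n$. Since $\kappa_0+\kappa_1$ is zero or infinite, it equals $\kappa_0+2\kappa_1$. Hence $s\tau_1\cong s\tau_2$, a contradiction. ∎

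## 8. Two examples

The game $B$ can be smaller or larger than $A$. Let $A$ consist of $n\ge2$ concurrent positive events.

**A barrier.** Let $e$ wait for all $n$ left events and then release all $n$ right events. Here $B$ is a single positive event $j$. The pre-strategy $r$ plays $j$ after all events of $A$, and $s$ plays all events of $A$ after $j$. By Theorem 2, the invariant pre-strategies are exactly the sums of mutually conflicting copies of $A$.

**A first-in, first-out channel.** Let $B$ be the tree of nonempty repetition-free sequences over $A$. Its events are positive and ordered by prefix, and incomparable sequences conflict. Let $f:B\to A$ take the last letter, and put
$$e=(f\parallel f)\circ cc_B,\qquad r=(f\parallel\mathrm{id})\circ cc_B,\qquad s=(\mathrm{id}\parallel f)\circ cc_B.$$
Two different total orders on the same interface deadlock, so $r\odot s\cong cc_B\odot cc_B\cong cc_B$. Also $s\odot r\cong e$ and $cc_B\odot r\cong r$, so $e$ is idempotent. Every pre-strategy on $B$ is a strategy. The invariant pre-strategies are therefore the maps $f\circ\tau$, which are exactly those whose configurations are all totally ordered.
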